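\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\bp}{\mathrm{bp}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\LOCAL}{\textsf{LOCAL}}
\newcommand{\CONGEST}{\textsf{CONGEST}}

\begin{document}

\title{The Distributed Complexity of Almost Stable Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matching is \emph{$\eps$-almost stable} if at most an $\eps$ fraction of the
acceptable pairs block it. Distributed algorithms find such a matching in a
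number of rounds that does not depend on the number $n$ of agents when the
preference lists are short, when they have similar lengths, or when the agents
share random bits. It has remained open whether this is possible for arbitrary
lists in the standard model, where all randomness is private.

We show that it is not, and we find the exact bound. There is a constant $c>0$
such that, for $n^{-1/4}\le\eps\le c$, the problem has randomized \LOCAL{}
complexity $\Theta(\log n/\eps)$. The best previous lower bound was
$\Omega(1/\eps)$. The hard market is obtained from the algorithm by Brouwer's
fixed point theorem. The proof also shows that $\log(1/\eps)-O(1)$ shared random
bits are needed in order to go below $\log n$ rounds.

Conversely, we show that with $2\log(1/\eps)+O(1)$ shared bits, a truncated
variant of the Gale-Shapley algorithm needs only $O(1/\eps^2)$ \CONGEST{} rounds,
improving on $O(\log(1/\eps)/\eps^4)$. It follows that our lower bound is also
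tight in \CONGEST{} for $\eps\ge 1/\log n$.
\end{abstract}

\section{Introduction}
\label{section:introduction}

Imagine a labor market with millions of workers and firms and no clearinghouse.
Each participant talks only to the partners on its own preference list, and some
lists are far longer than others. An exactly stable matching is out of reach in
such a market: one rejection can start a cascade that crosses the whole network,
and nobody on its path can commit before it has passed. We might hope, however,
that if a small fraction of blocking pairs is tolerated, then every participant
can decide after a fixed number of exchanges, however large the market is.

For short lists this hope is justified, and it suffices to stop the Gale-Shapley
algorithm \cite{GS62} early \cite{FKPS10,HMV14}. Hassidim, Mansour and Vardi
\cite{HMV14} give a particularly simple reason. A pair is rejected at most once,
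so all the rounds draw on one budget of rejections, and a late round can contain
only a few. Moreover, the state of an agent after a few rounds depends only on a
small neighborhood. A cascade can therefore be interrupted both cheaply and
locally.

For arbitrary lists, Ostrovsky and Rosenbaum \cite{OR15} gave an algorithm with
a polylogarithmic number of rounds. Chang and Chatterjee \cite{CC26} recently
asked whether a constant number is possible, and showed that it is if the agents
are handed a few common random bits in advance. In the standard model, which has
no such bits, the complexity was only known to lie between $\Omega(1/\eps)$ and
$O(\log n/\eps)$. In particular, no lower bound was known that grows with $n$ for
a fixed $\eps$.

In this paper we close this gap. Our starting point is the rejection budget of
\cite{HMV14}. When an interrupted agent costs as much as the length of his list,
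the budget still shows that \emph{most} rounds are cheap places to stop, but it
no longer says \emph{which} ones. We make two contributions. First, we prove that
this difficulty is inherent: agents who cannot agree on a random place to
interrupt a cascade can be forced to pay for interrupting it all over the market.
Second, we show that when they can agree, the budget argument extends to
arbitrary lists and gives a faster algorithm.

\paragraph{A tight lower bound}
For $n^{-1/4}\le\eps\le c$, where $c>0$ is an absolute constant, every randomized
algorithm for $\eps$-almost stable matching needs $\Omega(\log n/\eps)$ rounds,
even with messages of unbounded size. This is optimal. More generally, an
algorithm with $b$ shared random bits needs $\Omega(\log n/(2^b\eps))$ rounds, as
long as $2^b\eps\le c$ (Theorem~\ref{thm:lower}).

\paragraph{Faster algorithms}
We give the following algorithms, both with messages of $O(\log n)$ bits
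(Theorem~\ref{thm:upper}):
\begin{enumerate}[noitemsep,nolistsep]
\item An $O(1/\eps^2)$-round algorithm that uses $2\log(1/\eps)+O(1)$ shared
random bits.
\item An $O(\log n/\eps+1/\eps^2)$-round algorithm that uses no shared randomness.
\end{enumerate}
\smallskip
In both bounds, $1/\eps^2$ replaces the $\log(1/\eps)/\eps^4$ of \cite{CC26}.

\subsection{Related Work}

\noindent{\em Distributed Stable Matching:}
Exact stable matching needs $\Omega(n)$ rounds in \LOCAL{} \cite{FKPS10}, and
polynomially many rounds in \CONGEST{} even on networks of small diameter
\cite{KP09}. Flor\'een et al.\ \cite{FKPS10} showed that if all degrees are at
most $\Delta$, then $O(\Delta^2/\eps)$ rounds of the Gale-Shapley algorithm give
an almost stable matching. Hassidim et al.\ \cite{HMV14} analyzed the truncated
algorithm when only the men's lists are bounded, and turned it into a local
computation algorithm for random lists. Ostrovsky and Rosenbaum \cite{OR15}
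treated arbitrary lists in polylogarithmic time, and almost regular markets in
constant time. The work closest to ours is that of Chang and Chatterjee
\cite{CC26}. They obtain $O(\log(1/\eps)/\eps^4)$ \CONGEST{} rounds with
$O(\log(1/\eps))$ shared bits, and pay an additional $O(\log n/\eps)$ rounds to
remove the shared bits. They also derive the $\Omega(1/\eps)$ lower bound from
\cite{FKPS10}.

\smallskip
\noindent{\em Shared Randomness:}
Balliu et al.\ \cite{BGK25} constructed a locally checkable problem whose
\LOCAL{} complexity drops from $\Omega(\sqrt n)$ to $O(\log n)$ when randomness is
shared. Together with \cite{CC26}, our lower bound shows that a classical problem
drops from $\Theta(\log n)$ to $O(1)$.

\smallskip
\noindent{\em Techniques:}
The earlier ideas on which each proof draws are described at the beginning of the
section that contains it.

\subsection{Paper Organization}

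Section~\ref{section:preliminaries} defines the problem and the model.
Section~\ref{section:lower} proves the lower bound, apart from a routine lemma on
expanders, which is proved in Appendix~\ref{appendix:expander}.
Section~\ref{section:upper} gives the algorithms and collects the tight bounds.
Section~\ref{section:open} lists the questions that remain.

\section{Our Model and Preliminaries}
\label{section:preliminaries}

\subsection{Almost Stable Matchings}

A \emph{market} is a bipartite graph $G=(M\cup W,E)$ on $n$ \emph{agents}, the men
$M$ and the women $W$. Each agent has a strict preference order over its
neighbors, and prefers every neighbor to being single. An edge \emph{blocks} a
matching $\mu$ if each of its endpoints prefers the other to its situation in
$\mu$. We write $\bp(\mu)$ for the number of blocking edges. Logarithms are to
base $2$.

\begin{definition}
A matching $\mu$ is \emph{$\eps$-almost stable} if $\bp(\mu)\le\eps|E|$.
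\end{definition}

This is the notion used in \cite{OR15,CC26}, where it is called
$(1-\eps)$-stability.

\subsection{Distributed Algorithms}

The market is also the communication network. The \emph{input} of an agent
consists of $n$, $\eps$, a unique identifier of $O(\log n)$ bits, its side, and its
preference list. Every agent has an independent private random string. In each
round an agent may send a message to each neighbor. Messages are unbounded in the
\LOCAL{} model and have $O(\log n)$ bits in the \CONGEST{} model. At the end, each
agent names a partner or declares itself single.

An algorithm \emph{with $b$ shared bits} also gives all the agents the same
uniformly random \emph{seed} $\sigma\in\{0,1\}^b$. The standard model is the case
$b=0$. After $R$ rounds, the output of an agent is a function of the seed and of
the inputs and private strings of the agents within distance $R$ of it.

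\begin{definition}
An algorithm \emph{solves} $\eps$-almost stable matching if, on every market with
$n$ agents, its outputs form an $\eps$-almost stable matching with probability at
least $2/3$.
\end{definition}

By Markov's inequality, an algorithm that outputs a matching $\mu$ with
$\expect[\bp(\mu)]\le\eps|E|/3$ solves the problem. Our lower bound therefore also
applies to guarantees in expectation, such as those of \cite{CC26}.

\section{The Lower Bound}
\label{section:lower}

\paragraph{Related work}
G\"o\"os and Suomela \cite{GS14} used expanders to show that a sublogarithmic
algorithm cannot choose a small cut consistently, and deduced an $\Omega(\log n)$
bound for approximating bipartite vertex cover. Faour et al.\ \cite{FFK21} gained
a factor of $1/\eps$ in that bound by subdividing edges. We use both ideas. They
are not enough here, because those hard graphs have bounded degree, and on such
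graphs our problem takes constant time for a fixed $\eps$. Our markets contain
threshold gates that correct errors, in the manner of von Neumann \cite{vN56} and
Pippenger \cite{Pip85}. Our fixed point argument is a form of the
Knaster-Kuratowski-Mazurkiewicz lemma. Topological arguments of this kind were
used by Dixon et al.\ \cite{DPVV23} and Chase et al.\ \cite{CMY23} to show that
independent runs of a learning algorithm cannot always agree.

\medskip
The main result of the paper is the following.

\begin{theorem}
\label{thm:lower}
There is a constant $c>0$ such that the following holds for all sufficiently large
$n$. Let $\eps\ge n^{-1/4}$, and let $b\ge0$ be an integer with $2^b\eps\le c$.
Every \LOCAL{} algorithm with $b$ shared bits that solves $\eps$-almost stable
matching needs at least $c\log n/(2^b\eps)$ rounds.
\end{theorem}

We construct a market in which a cascade of rejections carries one bit through
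$\Theta(\log n)$ levels. The last level is too far away to learn the bit, so a
fast algorithm has to interrupt the cascade. The market corrects small errors, so
it has to do this at a constant fraction of the gates of some level. The cost of
doing so is proportional to the density of that level. The densities sum to $1$,
and so most levels are cheap. However, the behavior of the algorithm depends
continuously on the densities, and this lets us find densities for which only the
levels that it interrupts have any edges.

We first describe the markets and state three lemmas that imply the theorem. The
lemmas are proved in Subsections~\ref{subsection:signal}--\ref{subsection:disc}.
We make no attempt to optimize constants.

\subsection{The markets}
\label{subsection:markets}

Let $k\ge2$ be an integer, let $\ell\ge1$ be an odd integer, and let $S=2^b$ be the
number of seeds. Set
\[
d=10^4,\qquad D=(10d)^{2k+3},\qquad g=4\cdot10^6(k+1)D,\qquad
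a=\bigl(10^{21}(k+1)\ell S\bigr)^2 .
\]
There are $k+1$ \emph{levels}, numbered $0,\ldots,k$. Level $r$ has a set $\Gamma_r$
of $g_r=9^{k-r}g$ \emph{gates}, and its groups of agents are measured in the unit
$a_r=3^ra$. The quantity
\[
T=g_ra_r^2=9^kga^2
\]
is the same for all levels. Consecutive levels are connected as follows.

\begin{lemma}
\label{lemma:expander}
For every integer $h\ge1$ there is a bipartite multigraph with $9h$ left vertices
of degree $d$ and $h$ right vertices of degree $9d$ that has the following
property. If $X$ contains at most a $1/24$ fraction of the left vertices, then at
most $h/48$ right vertices have more than a $1/12$ fraction of their edges coming
from $X$.
\end{lemma}

For $1\le r\le k$, place such a multigraph between $\Gamma_{r-1}$ (left) and
$\Gamma_r$ (right). We call its edges \emph{wires}, and direct them towards
$\Gamma_r$.

\paragraph{Agents}
A wire $\omega$ that enters level $r$ has its own disjoint groups of agents:
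$I_\omega$ and $B_\omega$, of size $a_r$ each, and
$V^1_\omega,\ldots,V^\ell_\omega$, of size $3a_r$ each. We write
$V^0_\omega=I_\omega\cup B_\omega$. With a gate $\gamma\in\Gamma_r$ we associate
the following sets of agents.
\begin{enumerate}[noitemsep]
\item The \emph{pool} $P_\gamma$. If $r\ge1$, it is the union of the groups
$V^\ell_\omega$ of the wires entering $\gamma$, and has $27da_r$ agents. If $r=0$,
it is a new group of $4da_0$ agents.
\item The \emph{outlet} $O_\gamma$, which has $3da_r$ agents. If $r<k$, it is the
union of the groups $I_\omega$ of the wires leaving $\gamma$. If $r=k$, it is a new
group.
\item If $r\ge1$, the \emph{buffer} $Z_\gamma$, a new group of $12da_r$ agents.
\end{enumerate}

\paragraph{Acceptable pairs}
A \emph{block} is one of the complete bipartite graphs
\[
V^i_\omega\times V^{i+1}_\omega\quad(0\le i<\ell),\qquad
P_\gamma\times Z_\gamma,\qquad P_\gamma\times O_\gamma .
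\]
The \emph{cell} of $\gamma$ consists of the blocks of the wires entering $\gamma$,
the block $P_\gamma\times O_\gamma$, and the block $P_\gamma\times Z_\gamma$ if it
exists. Each block lies in exactly one cell, and its level is the level of that
gate. Let $K_1$ be the union of all the blocks. Let $K_0$ be the graph on the same
agents in which the blocks of level $0$ are omitted.

\paragraph{Preferences}
For $\gamma\in\Gamma_r$, the agents of $P_\gamma$ have \emph{depth} $r(\ell+1)$, and
those of $Z_\gamma$ and $O_\gamma$ have depth $r(\ell+1)+1$. For a wire $\omega$
entering level $r$, the agents of $V^i_\omega$ have depth $(r-1)(\ell+1)+1+i$. These
rules agree where they overlap, and every block joins two consecutive depths. The
men are the agents of even depth. Fix the identifiers arbitrarily. Every agent
prefers its shallower neighbors to its deeper ones, and an agent of $P_\gamma$
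prefers $Z_\gamma$ to $O_\gamma$. All other comparisons are decided by identifier.

\paragraph{Densities}
Let $\mathcal P=\{p\in[0,1]^{k+1}:p_0+\cdots+p_k=1\}$. For $s\in\{0,1\}$ and
$p\in\mathcal P$, the random market $G_s(p)$ is obtained from $K_s$ by tossing an
independent coin for each pair, and keeping a pair of level $r$ with probability
$p_r$. Preferences are inherited. The bit $s$ is the one that the cascade carries.

\medskip
Let $\mu$ be a matching in $K_s$. We call an agent \emph{taken} if $\mu$ matches it
to a shallower agent.

\begin{definition}
A pair $(u,v)$ in a block of $K_s$, where $v$ is the deeper agent, is
\emph{envious} if $v$ is not taken and one of the following holds: $u$ is single,
or $v\in Z_\gamma$ and $u$ is matched into $O_\gamma$.

Let $\gamma\in\Gamma_r$, and let $y_\gamma$ be the number of taken agents in
$O_\gamma$. The gate $\gamma$ is \emph{faulty} if its cell contains at least
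$a_r^2/24$ envious pairs. It is \emph{wrong} if
$\bigl|y_\gamma-s|O_\gamma|\bigr|>a_r/4$. We write $\phi_r$ for the fraction of the
gates in $\Gamma_r$ that are faulty.
\end{definition}

The definition does not refer to the coins. The next observation follows directly
from it and from the preferences.

\begin{obs}
\label{obs:envy}
The envious pairs of a block $X\times Y$ form a product set $X'\times Y'$. If $\mu$
is a matching of $G_s(p)$, then every envious pair that is an edge of $G_s(p)$
blocks $\mu$.
\end{obs}

The first lemma says that the bit reaches the last level unless some level has
many faulty gates.

\begin{lemma}
\label{lemma:signal}
Let $\mu$ be a matching in $K_s$ with $\phi_r\le1/48$ for all $r$. Then at most a
$1/24$ fraction of the gates in $\Gamma_k$ are wrong.
\end{lemma}

When we run an algorithm on $G_s(p)$, we let $\mu$ be the set of edges whose
endpoints name each other. This is always a matching, and it is the output
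whenever the outputs form a matching. The second lemma puts the density where the
faults are.

\begin{lemma}
\label{lemma:fixed}
For every algorithm with $S$ seeds and $R\le k\ell$ rounds, there are
$p\in\mathcal P$ and $s\in\{0,1\}$ such that at least half of the seeds have the
following property. When the algorithm is run on $G_s(p)$ with that seed, then
with probability at least $0.99$ over the coins and the private strings,
\[
\sum_{r=0}^k p_r\phi_r\ge\frac1{400S}.
\]
\end{lemma}

The third lemma says that the algorithm cannot hide its envious pairs among the
pairs that were deleted. Let $e(X',Y')$ be the number of edges of $G_s(p)$ between
$X'$ and $Y'$. For a block $Q=X\times Y$ of level $r$, define
\[
\disc(Q)=\max_{X'\subseteq X,\;Y'\subseteq Y}\bigl|e(X',Y')-p_r|X'||Y'|\bigr| .
\]

\begin{lemma}
\label{lemma:disc}
For every $s$ and $p$, with probability at least $0.99$ the sum of $\disc(Q)$ over
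all the blocks $Q$ of $K_s$ is at most $T/(20000S)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first choose $k$ and $\ell$. A gate of level $r$, together with its incoming
wires, introduces at most $60d\ell a_r$ agents, and $g_ra_r\le9^kga$. The number of
agents is therefore at most
\[
60d\ell(k+1)9^kga\le C^k(\ell S)^3
\]
for an absolute constant $C>1$. Assume that $S\eps\le10^{-15}$. Let $\ell$ be the
largest odd integer with $10^{15}\ell S\eps\le1$, and let
$k=\lfloor\log n/(4\log C)\rfloor$, which is at least $2$ for large $n$. Since
$\ell S\le1/\eps\le n^{1/4}$, there are at most $n$ agents. We add isolated agents
to make the number exactly $n$. We have $k\ell=\Omega(\log n/(S\eps))$, so it
suffices to rule out algorithms with at most $k\ell$ rounds.

Given such an algorithm, take $p$ and $s$ from Lemma~\ref{lemma:fixed}. With
probability at least $\frac12\cdot0.98$ over the seed, the coins and the private
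strings, the inequalities of Lemmas~\ref{lemma:fixed} and~\ref{lemma:disc} both
hold. Suppose that they do. Level $r$ has at least
$\phi_rg_ra_r^2/24=\phi_rT/24$ envious pairs, so by Observation~\ref{obs:envy},
\[
\bp(\mu)\;\ge\;\sum_{r=0}^k p_r\,\frac{\phi_rT}{24}-\sum_Q\disc(Q)
\;\ge\;\frac{T}{9600S}-\frac{T}{20000S}\;\ge\;\frac{T}{20000S}.
\]
A cell of level $r$ has at most
$9d\cdot9\ell a_r^2+27d\cdot15d\,a_r^2\le486d^2\ell a_r^2$ pairs, so each level has
at most $486d^2\ell T$ pairs. As the densities sum to $1$,
\[
|E|\;\le\;486d^2\ell T+\sum_Q\disc(Q)\;<\;5\cdot10^{10}\,\ell T .
\]
Hence $\bp(\mu)>|E|/(10^{15}\ell S)\ge\eps|E|$, and the algorithm fails. By
averaging over the coins, there is a fixed market on which it fails with
probability at least $0.49>1/3$.
\end{proof}

\emph{Note}: When $b=0$ there is only one seed, and the same proof gives a market
on which the algorithm fails with probability at least $0.98$.

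\subsection{Passing a bit through the market}
\label{subsection:signal}

We prove Lemma~\ref{lemma:signal} by following the bit along a wire and then
through a gate. Fix a matching $\mu$ in $K_s$. For a wire $\omega$, let $y_\omega$
be the number of agents of $I_\omega$ that are taken, and let $u_\omega$ be the
number of agents of $V^\ell_\omega$ that are not taken.

\begin{claim}
\label{claim:wire}
If a wire $\omega$ enters level $r$ and its blocks contain fewer than $a_r^2/24$
envious pairs, then $|u_\omega-a_r-y_\omega|\le a_r/12$.
\end{claim}

\begin{proof}
Write $\alpha=a_r$ and $y=y_\omega$, and omit the subscript $\omega$. For
$1\le i\le\ell$, let $x_i$ be the number of taken agents in $V^i$, and set
$x_0=\alpha+y$. No agent of $B$ has a shallower neighbor. Hence for every $i$,
including $i=0$, exactly $3\alpha-x_i$ agents of $V^i$ are not taken. For $i<\ell$,
each of them is single or is matched into $V^{i+1}$. If $f_i$ of them are single,
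then
\begin{equation}
\label{eq:wire}
x_{i+1}=3\alpha-x_i-f_i ,
\end{equation}
and the block $V^i\times V^{i+1}$ contains $f_i(3\alpha-x_{i+1})\ge f_ix_i$ envious
pairs.

Let $F_i=f_0+\cdots+f_{i-1}$. By \eqref{eq:wire} and induction, $x_i$ is within
$F_i$ of $\alpha+y$ when $i$ is even, and within $F_i$ of $2\alpha-y$ when $i$ is
odd. Since $0\le y\le\alpha$, in both cases $x_i\ge\alpha-F_i$.

Suppose that $F_\ell>\alpha/12$, and let $j$ be the first index with
$F_{j+1}>\alpha/12$. Then $x_i\ge\alpha/2$ for all $i\le j$, so the wire has at
least $F_{j+1}\alpha/2>\alpha^2/24$ envious pairs, a contradiction. Thus
$F_\ell\le\alpha/12$. As $\ell$ is odd, $u_\omega=3\alpha-x_\ell$ is within
$\alpha/12$ of $\alpha+y$.
\end{proof}

\begin{claim}
\label{claim:gate}
Let $\gamma\in\Gamma_r$ be a gate that is not faulty. If $r=0$, or if at most a
$1/12$ fraction of the wires entering $\gamma$ start at wrong gates, then $\gamma$
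is not wrong.
\end{claim}

\begin{proof}
Write $\alpha=a_r$, and assume first that $r\ge1$. If an incoming wire $\omega$
starts at a gate that is not wrong, then
$|y_\omega-s\alpha|\le a_{r-1}/4=\alpha/12$, because $I_\omega$ is a subset of the
outlet of that gate. For the other incoming wires, $|y_\omega-s\alpha|\le\alpha$.
Since $\gamma$ is not faulty, Claim~\ref{claim:wire} applies to all $9d$ incoming
wires. The number $U=\sum_\omega u_\omega$ of agents of $P_\gamma$ that are not
taken therefore satisfies
\[
|U-9d\alpha(1+s)|\;\le\;9d\Bigl(\frac{\alpha}{12}+\frac{\alpha}{12}\Bigr)
+\frac{9d}{12}\,\alpha\;=\;\frac94\,d\alpha .
\]

If $s=0$, then $U\le\frac{45}{4}d\alpha$, while $|Z_\gamma|=12d\alpha$. So at least
$\frac34d\alpha$ agents of the buffer are not taken. Each of them forms an envious
pair with each of the $y_\gamma$ agents of the pool that are matched into
$O_\gamma$.

If $s=1$, then $U\ge\frac{63}{4}d\alpha$, while
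$|Z_\gamma|+|O_\gamma|=15d\alpha$. So at least $\frac34d\alpha$ agents of the pool
are single. Each of them forms an envious pair with each of the
$|O_\gamma|-y_\gamma$ agents of the outlet that are not taken.

In both cases,
\begin{equation}
\label{eq:gate}
\tfrac34\,d\alpha\cdot\bigl|y_\gamma-s|O_\gamma|\bigr|<\alpha^2/24 ,
\end{equation}
and so $\gamma$ is not wrong.

Now let $r=0$. If $s=0$, then $y_\gamma=0$, because $K_0$ has no blocks of level
$0$. If $s=1$, then at least $|P_\gamma|-|O_\gamma|=d\alpha$ agents of the pool are
single, and \eqref{eq:gate} holds as before.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:signal}]
We show by induction on $r$ that at most a $1/24$ fraction of $\Gamma_r$ is wrong.
For $r=0$, every wrong gate is faulty, by Claim~\ref{claim:gate}. For $r\ge1$, a
wrong gate either is faulty, or has more than a $1/12$ fraction of its incoming
wires starting at wrong gates. The gates of the first kind are at most a $1/48$
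fraction of $\Gamma_r$ by assumption. So are those of the second kind, by the
inductive hypothesis and Lemma~\ref{lemma:expander}.
\end{proof}

\subsection{Choosing the densities}
\label{subsection:fixed}

We now prove Lemma~\ref{lemma:fixed}. Fix an algorithm with $R\le k\ell$ rounds.
Let $\bar\phi_r(\sigma,s,p)$ be the expectation of $\phi_r$, over the coins and the
private strings, when the algorithm is run on $G_s(p)$ with seed $\sigma$. The
first claim holds only because the seed is fixed; it says that the remaining
randomness cannot coordinate a level.

\begin{claim}
\label{claim:concentration}
For all $\sigma$, $s$ and $p$, with probability at least $0.99$ we have
$|\phi_r-\bar\phi_r(\sigma,s,p)|\le1/200$ simultaneously for all $r$.
\end{claim}

\begin{proof}
We measure distances between agents in $K_1$, which contains $G_s(p)$. Whether a
gate is faulty is determined by the partners of the agents of its cell. It is
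therefore a function of the private strings of the agents within distance $R+1$ of
the cell, and of the coins of the pairs that contain such an agent. If two cells
are at distance greater than $2R+3$, then the two events depend on disjoint sets of
variables, and are independent.

Let $H$ be the multigraph of gates and wires. Its degrees are at most $10d$. Let
$H'$ be obtained from $H$ by replacing each wire $\omega$ with a path of $\ell+1$
edges, whose inner vertices represent $V^0_\omega,\ldots,V^{\ell-1}_\omega$ in this
order. A gate represents its pool and its buffer, and on level $k$ also its
outlet. Adjacent agents are represented by equal or adjacent vertices of $H'$, and
every agent of the cell of $\gamma$ is represented within distance $\ell$ of
$\gamma$. Hence if the cells of $\gamma$ and $\gamma'$ are within distance $2R+3$,
then the distance between $\gamma$ and $\gamma'$ in $H'$ is at most
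\[
2R+3+2\ell\le(2k+2)(\ell+1),
\]
and their distance in $H$ is at most $2k+2$. For a given $\gamma$ there are at most
$D=(10d)^{2k+3}$ such gates $\gamma'$.

Since $\phi_r$ is the average of $g_r\ge g$ indicator variables, its variance is at
most $D/g$. By Chebyshev's inequality, it deviates from its mean by more than
$1/200$ with probability at most $40000D/g=1/(100(k+1))$. A union bound over the
levels completes the proof.
\end{proof}

\begin{claim}
\label{claim:somelevel}
For all $\sigma$ and $p$, there are $s$ and $r$ such that
$\bar\phi_r(\sigma,s,p)>1/100$.
\end{claim}

\begin{proof}
Run the algorithm on $G_0(p)$ and on $G_1(p)$ with seed $\sigma$, using the same
coins and the same private strings. The inputs differ only at agents of depth $0$
or $1$. For $\gamma\in\Gamma_k$, the agents of $P_\gamma\cup O_\gamma$ have depth at
least $k(\ell+1)\ge R+2$, so they give the same outputs in the two runs. Thus
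$y_\gamma$ is the same in the two runs, and $\gamma$ is wrong in at least one of
them.

Suppose that the claim is false. By Claim~\ref{claim:concentration}, with
probability at least $0.98$ we have $\phi_r\le1/100+1/200<1/48$ for all $r$ in both
runs. By Lemma~\ref{lemma:signal}, at most a $1/12$ fraction of the gates in
$\Gamma_k$ are then wrong in at least one run, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:fixed}]
For each of the finitely many subgraphs of $K_s$, the probability that $G_s(p)$
equals that subgraph is a polynomial in $p$. The expectation of $\phi_r$ on a given
subgraph does not depend on $p$. Hence $\bar\phi_r(\sigma,s,p)$ is a polynomial in
$p$. Define
\[
\psi_r(\sigma,s,p)=\max\Bigl\{0,\;\bar\phi_r(\sigma,s,p)-\frac1{100}\Bigr\},
\qquad
\Psi(\sigma,p)=\sum_{s\in\{0,1\}}\sum_{r=0}^k\psi_r(\sigma,s,p).
\]
By Claim~\ref{claim:somelevel}, $\Psi(\sigma,p)>0$. Therefore
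\[
\mathcal F(p)_r=\frac1S\sum_\sigma
\frac{\psi_r(\sigma,0,p)+\psi_r(\sigma,1,p)}{\Psi(\sigma,p)}
\]
defines a continuous map $\mathcal F$ from the simplex $\mathcal P$ to itself. By
Brouwer's fixed point theorem, there is a $p\in\mathcal P$ with $\mathcal F(p)=p$.

For each seed $\sigma$, at least one value of $s$ satisfies
$\sum_r\psi_r(\sigma,s,p)\ge\Psi(\sigma,p)/2$. Fix a value of $s$ that does so for at
least half of the seeds, and let $\sigma$ be one of these seeds. Let $\Lambda$ be
the set of levels $r$ with $\psi_r(\sigma,s,p)>0$. Then
\[
\sum_{r\in\Lambda}p_r=\sum_{r\in\Lambda}\mathcal F(p)_r
\ge\frac1S\sum_{r\in\Lambda}\frac{\psi_r(\sigma,s,p)}{\Psi(\sigma,p)}
\ge\frac1{2S}.
\]
For $r\in\Lambda$ we have $\bar\phi_r(\sigma,s,p)>1/100$. By
Claim~\ref{claim:concentration}, with probability at least $0.99$ we have
$\phi_r\ge1/200$ for all $r\in\Lambda$, and then $\sum_rp_r\phi_r\ge1/(400S)$.
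\end{proof}

\subsection{Bounding the discrepancy}
\label{subsection:disc}

\begin{proof}[Proof of Lemma~\ref{lemma:disc}]
Both sides of a block $Q$ of level $r$ have at most $q=27da_r$ agents. For fixed
$X'$ and $Y'$, the number $e(X',Y')$ is a sum of at most $q^2$ independent
indicator variables. By Hoeffding's inequality, it deviates from its mean by more
than $2q^{3/2}$ with probability at most $2e^{-8q}$. There are at most $4^q$ choices
of $X'$ and $Y'$, so $\Pr[\disc(Q)>2q^{3/2}]\le e^{-5q}$. As $\disc(Q)\le q^2$ always,
\[
\expect[\disc(Q)]\le3q^{3/2}\le3(27d)^{3/2}\,\frac{a_r^2}{\sqrt a}.
\]
Level $r$ has at most $(9d\ell+2)g_r\le10d\ell g_r$ blocks. Summing over the blocks
and the levels,
\[
\expect\Bigl[\sum_Q\disc(Q)\Bigr]
\le30d(27d)^{3/2}\,\frac{(k+1)\ell T}{\sqrt a}
\le10^{14}\,\frac{(k+1)\ell T}{\sqrt a}=\frac{T}{10^7S}.
\]
The lemma follows from Markov's inequality.
\end{proof}

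\section{Truncating Gale-Shapley on Arbitrary Lists}
\label{section:upper}

\paragraph{Related work}
The analysis in this section is a weighted version of the rejection count of
\cite{HMV14}. Letting agents ignore small differences in rank is due to Ostrovsky
and Rosenbaum \cite{OR15}. Three ideas are taken from Chang and Chatterjee
\cite{CC26}: bounding the total degree of the single men on average over time,
returning the matching of a random iteration, and removing the shared bits by a
low-diameter decomposition. They also freeze a couple if the man's degree is much
larger than the woman's. We replace this rule by one in which a woman ignores a
number of ranks proportional to the degree of her \emph{partner}. This pays for
every later rejection of him with no loss. We also let each man make a single
random proposal, which removes the need for a matching subroutine.

\begin{theorem}
\label{thm:upper}
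For every $\eps\in(0,1)$, $\eps$-almost stable matching can be solved
\begin{enumerate}[noitemsep,nolistsep]
\item in $O(1/\eps^2)$ \CONGEST{} rounds, with $2\log(1/\eps)+O(1)$ shared bits;
\item in $O(\log n/\eps+1/\eps^2)$ \CONGEST{} rounds, with no shared bits;
\item in $O(\log n/\eps)$ \LOCAL{} rounds, with no shared bits.
\end{enumerate}
\end{theorem}

The third part is a standard consequence of low-diameter decompositions, and we
include it because it matches Theorem~\ref{thm:lower}. The first two parts use the
following algorithm.

\subsection{\textsc{SlackGS}}

Let $\delta\in(0,1)$. Isolated men take no part. The \emph{slack} of any other man
$m$ is $\kappa_m=\lceil\delta\deg(m)\rceil$. Each edge is \emph{open} or
\emph{closed}; initially all edges are open and all agents are single. A man is
\emph{active} if he is single and has at least $\kappa_m$ open edges. An iteration
of \textsc{SlackGS} has two steps.
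\begin{enumerate}[noitemsep]
\item Every active man $m$ chooses one of his $\kappa_m$ best open edges uniformly
at random, and proposes along it. The proposal includes the number $\kappa_m$.
\item Every woman who receives proposals accepts the best proposer $m$, refuses the
others, and releases her previous partner if she has one. She closes her edges to
$m$, to all the men below $m$ on her list, and to the $\kappa_m-1$ men directly
above $m$ (or to all the men above $m$, if there are fewer). She informs the
affected neighbors.
\end{enumerate}
An iteration takes two \CONGEST{} rounds. The open edges of a woman always form a
prefix of her list, and a closed edge is never reopened.

Let $\mu_t$ be the matching at the beginning of iteration $t$, and let $\Phi_t$ be
the sum of the degrees of the men who are active at that time.

\begin{lemma}
\label{lemma:slack}
Let $L\ge3/\delta^2$ be an integer, and let $t$ be uniform in $\{1,\ldots,L\}$ and
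independent of the proposals. Then $\expect[\bp(\mu_t)]\le3\delta|E|$.
\end{lemma}

The lemma follows from the next two claims, which give
$\expect[\bp(\mu_t)]\le2\delta|E|+3|E|/(\delta L)$.

\begin{claim}
\label{claim:blocking}
For every $t$, $\bp(\mu_t)\le2\delta|E|+\Phi_t$.
\end{claim}

\begin{proof}
Consider first the closed blocking edges at a woman $w$. If she has any closed
edge, then she has a partner $m'$. When $m'$ proposed to her, his edge was open, and
hence so were her edges to all the men she prefers to him. Of these, she has since
closed at most $\kappa_{m'}-1\le\delta\deg(m')$. Different women have different
partners, so at most $\delta|E|$ closed edges are blocking.

Now consider the open blocking edges at a man $m$. If $m$ is active, there are at
most $\deg(m)$. If he is single and not active, there are at most $\kappa_m-1$. If he
is matched, then each of them was open when he proposed to his partner, and he
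prefers it to the edge he chose. It was therefore one of his $\kappa_m$ best open
edges at that time, and again there are at most $\kappa_m-1$. In total, at most
$\Phi_t+\delta|E|$ open edges are blocking.
\end{proof}

\begin{claim}
\label{claim:budget}
For every $L$, $\sum_{t=1}^L\expect[\Phi_t]\le3|E|/\delta$.
\end{claim}

\begin{proof}
Give each proposal of a man $m$ the weight $\kappa_m\ge\delta\deg(m)$. Every active
man proposes once in each iteration, so it suffices to show that the proposals of
the first $L$ iterations have expected total weight at most $3|E|$. We divide them
into three kinds.

\emph{Accepted and not released.} Each man makes at most one such proposal, and
$\kappa_m\le\deg(m)$. Their total weight is at most $|E|$.

\emph{Accepted and later released.} Suppose that $w$ accepts $m$ and later releases
him. She received a later proposal, so one of her edges stayed open when she
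accepted $m$. At that moment she therefore closed at least $\kappa_m$ edges that had
been open: the edge to $m$ and the $\kappa_m-1$ edges above it. Each edge is closed
once, so these proposals have total weight at most $|E|$.

\emph{Refused.} Fix an iteration and an active man $m$, and condition on the past
and on the proposals of all the other men in this iteration. Among the $\kappa_m$
best open edges of $m$, let $J$ be the set of those that lead to a woman who has a
proposal from a man she prefers to $m$. Then $m$ is refused with probability
$|J|/\kappa_m$, so his expected contribution to the refused weight is $|J|$. Every
edge of $J$ is closed in this iteration, whichever proposal $m$ makes. Summing over
the men and the iterations, the expected weight of the refused proposals is at most
the expected number of edges that are closed, which is at most $|E|$.
\end{proof}

\subsection{Agreeing on the stopping time}

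We use the decomposition of Miller, Peng and Xu, in its usual distributed
form.\footnote{The depth bound is often stated with high probability. Capping the
random shifts of \cite{MPX13} at $O(\log n/\beta)$ makes it hold always, and adds at
most $n^{-2}$ to the probability of cutting an edge. This is absorbed by halving
$\beta$ when $\beta\ge1/n$. For smaller $\beta$, the connected components can serve
as the clusters.}

\begin{lemma}[\cite{MPX13}; see also \cite{CC26}]
\label{lemma:mpx}
For every $\beta\in(0,1)$, there is a \CONGEST{} algorithm with private randomness
and $O(\log n/\beta)$ rounds that partitions the vertices into clusters, each
spanned by a rooted tree of depth $O(\log n/\beta)$, such that the expected number
of edges between different clusters is at most $\beta|E|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\delta=\eps/12$, and let $L$ be the smallest power of two that is at least
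$3/\delta^2$. In each part we find a matching $\mu$ with
$\expect[\bp(\mu)]\le4\delta|E|=\eps|E|/3$, which suffices.

For the first part, use $\log L=2\log(1/\eps)+O(1)$ shared bits to choose $t$, and
output $\mu_t$. The bound follows from Lemma~\ref{lemma:slack}.

For the other two parts, apply Lemma~\ref{lemma:mpx} with $\beta=\delta$, and match
agents only within their clusters. A blocking edge either joins two clusters, or
blocks the matching of the market induced by one cluster. The expected number of
the former is at most $\delta|E|$. In \CONGEST{}, each root chooses $t$ and
broadcasts it, and its cluster runs \textsc{SlackGS} on the induced market. By
Lemma~\ref{lemma:slack}, this adds at most $3\delta|E|$ blocking edges in
expectation. In \LOCAL{}, each root collects its induced market, computes a stable
matching of it \cite{GS62}, and broadcasts the result.
\end{proof}

Combining Theorems~\ref{thm:lower} and~\ref{thm:upper} gives the following, where
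$c$ is the constant of Theorem~\ref{thm:lower}.

\begin{corollary}
\label{cor:tight}
Without shared randomness, the round complexity of $\eps$-almost stable matching is
$\Theta(\log n/\eps)$ in \LOCAL{} for $n^{-1/4}\le\eps\le c$, and in \CONGEST{} for
$1/\log n\le\eps\le c$. In both models, for a fixed $\eps\le c$, an algorithm with
$o(\log n)$ rounds needs more than $\log(c/\eps)$ shared bits, and
$2\log(1/\eps)+O(1)$ shared bits suffice for a constant number of rounds.
\end{corollary}

\section{Open questions}
\label{section:open}

Our bounds leave the following cases unresolved.

\paragraph{Open question 1}
For $\eps=o(1/\log n)$, the term $1/\eps^2$ dominates our \CONGEST{} bound. Can
$O(\log n/\eps)$ rounds be achieved with short messages in this range as well?

\paragraph{Open question 2}
With unlimited shared randomness, the best number of rounds that does not depend on
$n$ lies between $\Omega(1/\eps)$ and $O(1/\eps^2)$. What is the correct exponent?

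\paragraph{Open question 3}
The bounds on the number of shared bits in Corollary~\ref{cor:tight} differ by a
factor of two. Which of them is right? Below this threshold, does every additional
shared bit halve the number of rounds, as Theorem~\ref{thm:lower} would allow?

\paragraph{Open question 4}
Theorem~\ref{thm:lower} applies in particular to deterministic algorithms. Is there
a deterministic algorithm that matches it, even for a fixed $\eps$?

\appendix

\section{Proof of Lemma~\ref{lemma:expander}}
\label{appendix:expander}

We use the existence of bipartite Ramanujan multigraphs of every size, in the
following form.

\begin{theorem}[{\cite[Theorem 1.1]{MSS15}}]
\label{thm:mss}
For all integers $d\ge3$ and $N\ge1$, there is an $N\times N$ matrix $A$ that is a
sum of $d$ permutation matrices and satisfies
$\|Az\|_2\le2\sqrt{d-1}\,\|z\|_2$ for every vector $z$ whose entries sum to zero.
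\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lemma:expander}]
Take $A$ from Theorem~\ref{thm:mss} with $N=9h$ and $d=10^4$, so that
$2\sqrt{d-1}\le d/50$. Regard $A$ as a $d$-regular bipartite multigraph whose columns
are the left vertices and whose rows are the right vertices. Merge the right
vertices in groups of nine. This gives the required sizes and degrees.

Let $X$ be a set of left vertices with $\xi=|X|/(9h)\le1/24$, and let
$z=\mathbf 1_X-\xi\mathbf 1$. The entries of $z$ sum to zero, and
$\|z\|_2^2=9h\xi(1-\xi)\le9h/24$. For a right vertex $v$, before or after merging,
let $q_v$ be the fraction of its edges that come from $X$. Before merging,
\[
\sum_v(q_v-\xi)^2=\frac{\|Az\|_2^2}{d^2}\le\frac{9h}{24\cdot2500}.
\]
The value of $q_v$ at a merged vertex is the average of nine earlier values. By
convexity, the sum over the merged vertices is therefore at most $h/60000$. A merged
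vertex with $q_v>1/12$ contributes more than $(1/24)^2$ to this sum, so there are at
most $576h/60000<h/48$ such vertices.
\end{proof}

\end{document}
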